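\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\obj}{\textup{obj}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Diag}{Diag}

\title{SDP exactness in QCQPs after dimension-free branching}
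\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shor semidefinite program (SDP) relaxation of a quadratically constrained quadratic program (QCQP) is known to be exact only under special hypotheses. We show that every QCQP is a few branchings away from exactness. For a QCQP over the unit ball with $m$ normalized constraints, $O(m\log(1/\epsilon))$ levels of spatial branching make the Shor relaxation exact up to $\epsilon$, whatever the number $n$ of variables. The branching tree is found by solving $(1/\epsilon)^{O(m)}\poly(n)$ convex programs, and the exponent $O(m)$ is optimal. The proof rests on a new sufficient condition for exactness, which we establish by Morse theory. As a special case, orthonormal traceless matrices $A_1,\dots,A_m$ have a common isotropic vector whenever $\norm{\sum_i A_i^2}\le\eta_0$, an absolute constant. This improves the threshold $\eta_0/m$ of Barvinok and Rudelson to its optimal order.
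\end{abstract}

\section{Introduction}

We study quadratically constrained quadratic programs (QCQPs) over the unit ball,
\begin{equation}\label{eq:qcqp}
\Opt:=\inf_{x\in\R^n}\left\{q_\obj(x):\ \begin{array}{l}
q_i(x)\le0,\ \forall i\in[m_I]\\
q_i(x)=0,\ \forall i\in[m_I+1,m]\\
\norm{x}^2\le1\end{array}\right\},
\end{equation}
where each $q_i(x)=x^\top A_ix+2b_i^\top x+c_i$, including the objective, may be nonconvex. Replacing $xx^\top$ by a matrix $X\succeq xx^\top$ gives the Shor semidefinite program (SDP) relaxation \cite{shor}. By the S-lemma \cite{FY}, this relaxation is exact when the ball is the only constraint. One further constraint can already create a gap.

A first line of work identifies QCQPs with no gap. It covers quadratic matrix programs \cite{beck}, certain diagonal and random problems \cite{BY}, and problems whose convex Lagrange multipliers form a polyhedron \cite{WKtight}. Wang and K\i l\i n\c{c}-Karzan \cite{WK} removed the polyhedrality assumption and gave geometric conditions for objective value exactness and convex hull exactness. They also proved that semi-random QCQPs are exact up to an error $\epsilon$ in the objective and constraints, for fixed $m$ and $n\to\infty$. These results say little about an instance that fails their hypotheses.

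A second line of work tries to close the gap. Stronger relaxations are still being developed even for two ellipsoids \cite{burer,BA}, and in general no exact semidefinite description exists \cite{scheiderer}. Practical methods therefore branch, often along eigenvectors of $X-xx^\top$ \cite{SBL,anstreicher}. The worst-case bounds that we know for spatial branching are exponential in the number of variables or in the number of negative eigenvalues \cite{vavasis}. Both can be as large as $n$ when $m=1$.

For fixed $m$, real algebraic geometry gives polynomial-time algorithms \cite{barvinok,GP,bienstock}. They have excellent dependence on the accuracy, but the exponent of $n$ grows with $m$; in \cite{GP} the cost is $n^{O(m)}$.

Finally, Barvinok and Rudelson \cite{BR} asked when a well-spread solution of the SDP relaxation guarantees a solution of the underlying quadratic system. They proved that orthonormal traceless matrices $A_1,\dots,A_m$ have a common isotropic vector if $\norm{\sum_iA_i^2}\le\eta/m$ for a small absolute constant $\eta$. This condition forces $m=O(\sqrt n)$.

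\subsection{Overview and outline of the paper}

We determine how much branching an \emph{arbitrary} QCQP needs before its SDP relaxation is exact up to $\epsilon$. The answer is $\Theta(m\log(1/\epsilon))$ levels in the worst case, for small $\epsilon$. Thus \emph{the dimension in which one must branch is the number of constraints, not the number of variables}. The paper proceeds as follows.

\begin{enumerate}
\item Section~\ref{sec:prelim} fixes the normalization and defines branching trees.
\item Section~\ref{sec:flat} introduces \emph{flat} points of the SDP relaxation and proves that the values of the quadratics at a flat point are attained at a point of $\R^n$ (Theorem~\ref{thm:flat}). The flatness threshold is an absolute constant.
\item Section~\ref{sec:flatappl} derives a criterion for objective value exactness and removes the factor $1/m$ from the theorem of \cite{BR}.
\item Section~\ref{sec:branch} proves our main result (Theorem~\ref{thm:main}). A tree of depth $O(m\log(1/\epsilon))$ suffices for every QCQP, and it can be built from $(1/\epsilon)^{O(m)}\poly(n)$ convex programs. At constant accuracy this count is polynomial for $m=O(\log n)$.
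\item Section~\ref{sec:branchappl} deduces approximate objective value and convex hull exactness, computes a near-optimal point, and proves a matching lower bound on the size of the tree.
\end{enumerate}

Three ideas are borrowed. Studying a quadratic map through the pairs $(\gamma,x)$ at which the aggregation is positive goes back to Agrachev; see \cite{AL,BD}. Conditioning an SDP solution until a potential is exhausted is familiar from \cite{BRS}. The metric in Section~\ref{sec:branch} is a matrix analogue of Lewis weights \cite{lewis,CP}.

We count exact solutions of convex programs and do not analyze bit complexity. Absolute constants are not optimized.

\subsection{Notation}
We write $\Sym^n$ for the symmetric $n\times n$ matrices and $\bS^{m-1}$ for the unit sphere of $\R^m$. The symbol $\norm{\cdot}$ is the Euclidean or operator norm, and $\norm{\cdot}_F$ is the Frobenius norm. Scalar functions act on symmetric matrices through their eigenvalues. Let $t_\pm:=\max(0,\pm t)$. For $\gamma\in\R^m$, let $A(\gamma):=\sum_i\gamma_iA_i$ and $b(\gamma):=\sum_i\gamma_ib_i$.

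\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Additive errors require a normalization, which can always be arranged by scaling.

\begin{assumption}\label{as:norm}
We have $m\ge1$, and $\norm{A_i}\le1$ and $\norm{b_i}\le1$ for all $i\in\{\obj\}\cup[m]$.
\end{assumption}

A point is \emph{$\epsilon$-feasible} if it violates each constraint of \eqref{eq:qcqp}, including $\norm{x}^2\le1$, by at most $\epsilon$. Let $\Opt^\epsilon$ be the infimum of $q_\obj$ over such points.

A \emph{moment matrix} is a matrix $Y=\left(\begin{smallmatrix}1&\bar x^\top\\ \bar x&X\end{smallmatrix}\right)\succeq0$. Its \emph{mean} is $\bar x$ and its \emph{covariance} is $\Sigma(Y):=X-\bar x\bar x^\top$. For $q(x)=x^\top Ax+2b^\top x+c$, put
\[
q[Y]:=\ip{A,X}+2b^\top\bar x+c=q(\bar x)+\ip{A,\Sigma(Y)}.
\]
The SDP relaxation replaces each $q(x)$ in \eqref{eq:qcqp} by $q[Y]$. Its feasible set $\cN_0$ is compact and convex.

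\subsection{Splits and trees}

For an affine function $t$, each $x$ satisfies $t(x)\le-1$, $t(x)\ge1$ or $t(x)^2\le1$. This is ordinary spatial branching on a linear form, with the secant inequality on the middle interval.

\begin{definition}
The \emph{split} of a set $\cN$ of moment matrices along $t$ has the three children
\[
\cN\cap\{t[Y]\le-1\},\qquad\cN\cap\{t[Y]\ge1\},\qquad\cN\cap\{t^2[Y]\le1\}.
\]
A \emph{tree} $\cT$ is obtained from $\cN_0$ by repeated splits. Its value $\Opt_\cT$ is the infimum of $q_\obj[Y]$ over the union of its leaves.
\end{definition}

The rank-one moment matrix of a feasible point lies in some leaf, so $\Opt_\cT\le\Opt$. A leaf at depth $d$ is the Shor relaxation with $d$ additional linear inequalities.

\section{Exactness at flat points}\label{sec:flat}

This section concerns arbitrary data $A_1,\dots,A_m\in\Sym^n$ and $b_1,\dots,b_m\in\R^n$. Assumption~\ref{as:norm} is not used.

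\begin{definition}\label{def:flat}
The data are \emph{$\eta$-flat} at a matrix $\Sigma$ with $0\preceq\Sigma\preceq I$ if $\ip{\Sigma,A(\gamma)^2}\ge\norm{\gamma}^2$ for all $\gamma\in\R^m$, and
\[
\sum_iA_i^2\preceq\eta I,\qquad\sum_iA_i\Sigma A_i\preceq\eta\Sigma,\qquad\sum_ib_ib_i^\top\preceq\eta I.
\]
\end{definition}

In words, every aggregation of the quadratics varies substantially, but no single direction of $\R^n$ accounts for much of this variation. Flatness implies
\begin{equation}\label{eq:small}
\norm{A(\gamma)}^2\le\eta\norm{\gamma}^2\qquad\text{and}\qquad\norm{b(\gamma)}^2\le\eta\norm{\gamma}^2.
\end{equation}

\begin{theorem}\label{thm:flat}
There is an absolute constant $\eta_0\in(0,1)$ with the following property. Suppose the data are $\eta_0$-flat at $\Sigma$, and let $z\in\R^m$ be within distance $1$ of $(\ip{A_i,\Sigma})_{i\in[m]}$. Then some $x\in\R^n$ satisfies
\[
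x^\top A_ix+2b_i^\top x=z_i,\quad\forall i\in[m].
\]
If $\ip{A_i,\Sigma}=0$ for all $i$, then $x$ can be taken nonzero.
\end{theorem}

We will choose, continuously in $\gamma$, a point at which the $\gamma$-aggregation exceeds $\gamma^\top z$. A degree argument then gives a solution. To make this choice, we push a sphere of multipliers upward along an auxiliary function. Flatness ensures that no critical point can stop it.

\subsection{An auxiliary function}

Throughout, the data are $\eta$-flat with $\eta$ below a sufficiently small absolute constant. Set $\theta:=1/20$ and $\kappa:=\theta/100$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Define
\[
\psi(t):=\frac{t^2}{1+t^2},\qquad h(t):=\theta\,t\arctan t-t\int_0^t\frac{\chi(s)}{s^2}\,ds.
\]
Direct calculation gives
\begin{equation}\label{eq:h}
h-th'=\chi-\theta\psi,\qquad h''(t)=\frac{2\theta}{(1+t^2)^2}-\frac{\chi'(t)}t,\qquad h(t)\le1-\frac t6-\frac{|t|}{12}.
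\end{equation}
The last bound follows from $h(t)\le\theta\pi|t|/2+1-t_+/3$.

Let $\phi(s):=\sqrt{\kappa^2+s^2}$ and $g(s):=(\phi(s)-s-\kappa)/2$. Then $g$ is convex, $g(0)=0$, and $-\kappa/2\le g(s)\le s_-$. With $\ell(\gamma):=\ip{\Sigma,A(\gamma)}$, define the smooth function
\[
F(\gamma,x):=x^\top(A(\gamma)-I)x+\ip{\Sigma,h(A(\gamma))}-2\phi(b(\gamma)^\top x)+\tfrac56g(\ell(\gamma))-\kappa(1+\norm{\gamma}^2)^{1/4}.
\]

\begin{lemma}\label{lem:levels}
We have $F(0,x)<0$ for all $x$, and $F(\gamma,0)>0$ for all $\gamma\in\bS^{m-1}$. If $F(\gamma,x)\ge n+1$, then
\begin{equation}\label{eq:top}
x^\top A(\gamma)x-2|b(\gamma)^\top x|+\ell(\gamma)_->\norm{\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
First, $F(0,x)=-\norm{x}^2-3\kappa$. If $\norm{\gamma}=1$, then $\norm{A(\gamma)}\le1$. Since $h(t)\ge\theta\pi t^2/4$ on $[-1,1]$, we get $F(\gamma,0)\ge\theta\pi/4-4\kappa>0$.

For the last claim, write $A=A(\gamma)$. By \eqref{eq:small} and flatness, $\ip{\Sigma,|A|}\ge\norm{\gamma}/\sqrt\eta\ge12\norm{\gamma}$. Hence \eqref{eq:h} gives $\ip{\Sigma,h(A)}\le n+\ell(\gamma)_-/6-\norm{\gamma}$. Substitute this into $F$, and use $\phi(s)\ge|s|$ and $g(s)\le s_-$.
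\end{proof}

Let $j(\gamma)$ be the number of eigenvalues of $A(\gamma)$ larger than $2$, and let $k(\gamma):=\ip{\Sigma,\psi(A(\gamma))}$.

\begin{lemma}\label{lem:radial}
For all $(\gamma,x)$,
\[
\gamma^\top\nabla_\gamma F\ \ge\ F+\norm{x}^2+\theta k(\gamma)+\tfrac\kappa2(1+\norm{\gamma}^2)^{1/4}-j(\gamma).
\]
\end{lemma}
\begin{proof}
Apply $f\mapsto f-\gamma^\top\nabla_\gamma f$ to each term of $F$. The first term gives $-\norm{x}^2$. The second gives $\ip{\Sigma,(\chi-\theta\psi)(A(\gamma))}\le j-\theta k$, because $\Sigma\preceq I$. The third and fourth give nonpositive values, because $\phi-s\phi'>0$ and $g-sg'\le g(0)=0$. The last gives
\[
-\kappa(1+\norm{\gamma}^2/2)(1+\norm{\gamma}^2)^{-3/4}\le-\tfrac\kappa2(1+\norm{\gamma}^2)^{1/4}.\qedhere
\]
\end{proof}

\subsection{Critical points}

The next lemma says that $\ip{\Sigma,h(A(\gamma))}$ is strongly convex in all but $O(\eta k)$ directions.

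\begin{lemma}\label{lem:curv}
There is an absolute constant $C_1$ such that, for each $\gamma$, some positive semidefinite quadratic form $Q$ on $\R^m$ satisfies $\tr Q\le C_1\eta k(\gamma)$ and
\[
\frac{d^2}{dt^2}\Big|_{t=0}\ip{\Sigma,h(A(\gamma+tv))}\ge\theta\norm{v}^2-Q(v),\quad\forall v\in\R^m.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:h}, $h''(t)=\int e^{ist}\nu(ds)$ for a complex measure $\nu$ with $\int(1+s^2)|\nu|(ds)<\infty$ and $\nu(\R)=h''(0)=2\theta$. Write $A=A(\gamma)=\sum_a\sigma_aP_a$ for the spectral decomposition, and let $B=A(v)$. The Daleckii--Krein formula \cite[Section V.3]{bhatia} states that the second derivative of $h(A+tB)$ at $0$ is $2\sum_{a,b,c}h[\sigma_a,\sigma_b,\sigma_c]P_aBP_bBP_c$. The divided difference $2h[\sigma_a,\sigma_b,\sigma_c]$ is the average of $h''$ over uniformly random convex combinations of its arguments. So the derivative in the lemma equals
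\[
\int\mathbb{E}_\alpha\tr(\Sigma U_1BU_2BU_3)\,\nu(ds),\qquad U_r:=e^{is\alpha_rA},
\]
where $\alpha$ is uniform on the standard simplex of $\R^3$. Put $R:=B\Sigma^{1/2}$ and
\[
D_1:=B(U_1^*-I)\Sigma^{1/2},\qquad D_2:=(U_2-I)B\Sigma^{1/2},\qquad D_3:=B(U_3-I)\Sigma^{1/2}.
\]
The trace above is the Frobenius inner product of $R+D_1$ and $R+D_2+U_2D_3$. For any $\xi>0$, it therefore differs from $\norm{R}_F^2$ by at most
\[
\xi\norm{R}_F^2+\Big(1+\frac3{4\xi}\Big)\sum_{r=1}^3\norm{D_r}_F^2.
\]
Take $\xi=\theta/|\nu|(\R)$ and integrate. Since $\norm{R}_F^2\ge\norm{v}^2$, the claimed inequality holds with $Q(v)$ a constant multiple of $\int\mathbb{E}_\alpha\sum_r\norm{D_r}_F^2\,|\nu|(ds)$.

It remains to bound $\tr Q$. Each $E\in\{U_1^*-I,\,U_2-I,\,U_3-I\}$ satisfies $E^*E\preceq(4+s^2)\psi(A)$, because $|e^{ist}-1|^2\le\min(4,s^2t^2)$. By flatness, both $\sum_i\norm{A_iE\Sigma^{1/2}}_F^2$ and $\sum_i\norm{EA_i\Sigma^{1/2}}_F^2$ are at most $\eta\tr(\Sigma E^*E)\le\eta(4+s^2)k(\gamma)$. Integrating in $s$ completes the proof.
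\end{proof}

\begin{lemma}\label{lem:index}
At every critical point with $F\ge0$, the Hessian of $F$ has at least $m$ positive eigenvalues.
\end{lemma}
\begin{proof}
Let $(\gamma,x)$ be such a point, and abbreviate $A=A(\gamma)$, $j=j(\gamma)$ and $k=k(\gamma)$. Lemma~\ref{lem:radial} gives
\begin{equation}\label{eq:budget}
\norm{x}^2+\theta k<j.
\end{equation}
In particular $j\ge1$, so $\eta\norm{\gamma}^2\ge\norm{A}^2>4$. Then $k\ge\norm{\gamma}^2/(1+\eta\norm{\gamma}^2)\ge4/(5\eta)$, and \eqref{eq:budget} yields $j\ge2$ for small $\eta$.

Let $U$ be the $j$-dimensional span of the eigenvectors of $A$ with eigenvalue larger than $2$. Consider directions $(v,w)\in\R^m\times U$ satisfying the single equation $b(v)^\top x+b(\gamma)^\top w=0$. This equation removes the term involving $\phi''$ from the Hessian. The function $g$ is convex, and the Hessian of $(1+\norm{\gamma}^2)^{1/4}$ is at most $I/2$. By Lemma~\ref{lem:curv}, the second derivative of $F$ along $(v,w)$ is therefore at least
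\[
2\norm{w}^2+4w^\top\big(A(v)x-\phi'(b(\gamma)^\top x)\,b(v)\big)+(\theta-\kappa/2)\norm{v}^2-Q(v).
\]
Using $|\phi'|\le1$ and \eqref{eq:small}, the cross term is at least $-\norm{w}^2-8\norm{A(v)x}^2-8\eta\norm{v}^2$. So for small $\eta$ the second derivative is at least
\[
\norm{w}^2+\tfrac\theta2\norm{v}^2-Q'(v),\qquad Q'(v):=Q(v)+8\norm{A(v)x}^2.
\]
By flatness and \eqref{eq:budget}, $\tr Q'\le C_1\eta k+8\eta\norm{x}^2\le(C_1/\theta+8)\eta j$. For small $\eta$, at most $j/2$ eigenvalues of $Q'$ are $\theta/2$ or larger. Restricting $v$ to the span of the other eigenvectors, we find that the Hessian is positive definite on a subspace of dimension at least $(m-j/2)+j-1\ge m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

We use a standard principle of Morse theory, proved in Appendix~\ref{app:morse} in the form we need.

\begin{lemma}\label{lem:morse}
Let $f:\R^N\to\R$ be smooth. Suppose that some linear vector field $D$ satisfies $Df\ge1$ on $\{f\ge0\}$ outside a compact set. Suppose also that the Hessian of $f$ has at least $m$ positive eigenvalues at each critical point in $\{f\ge0\}$. Then, for each $a\in\R$, every continuous map $\bS^{m-1}\to\{f>0\}$ is homotopic within $\{f>0\}$ to a map into $\{f\ge a\}$.
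\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Since $j\le n$, Lemmas~\ref{lem:radial} and~\ref{lem:index} show that Lemma~\ref{lem:morse} applies to $F$ with $D=\gamma^\top\nabla_\gamma$. By Lemma~\ref{lem:levels}, the map $u\mapsto(u,0)$ sends $\bS^{m-1}$ into $\{F>0\}$. It is therefore homotopic in $\{F>0\}$ to a map $u\mapsto(\gamma(u),x(u))$ satisfying \eqref{eq:top}. The first coordinate never vanishes during the homotopy. Hence $\gamma(\cdot)$ is homotopic to the inclusion $\bS^{m-1}\to\R^m\setminus\{0\}$.

Let $p(y):=(y^\top A_iy+2b_i^\top y)_{i\in[m]}$. Define $\rho\ge1$ by $\rho^2:=1+\ell(\gamma)_+/\norm{\gamma}$, and put $y(u):=\rho\,x(u)$. Then \eqref{eq:top} gives
\[
\gamma^\top p(y)\ge\rho^2\big(x^\top A(\gamma)x-2|b(\gamma)^\top x|\big)>\rho^2(\norm{\gamma}-\ell(\gamma)_-)=\norm{\gamma}+\ell(\gamma)\ge\gamma^\top z.
\]
So $u\mapsto p(y(u))-z$ is linearly homotopic to $\gamma(\cdot)$ in $\R^m\setminus\{0\}$, and it is not null-homotopic there. Extend $y(\cdot)$ continuously to the unit ball of $\R^m$. By Brouwer's theorem, $p(y(u))=z$ somewhere in the ball.

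Finally, suppose $\ell\equiv0$. Then \eqref{eq:top} shows that $y(u)\ne0$ on the sphere. Flatness gives $m\le\sum_i\ip{\Sigma,A_i^2}\le\eta n<n$. Hence the extension can be chosen with values in $\R^n\setminus\{0\}$.
\end{proof}

\section{Applications: Exactness at flat points}\label{sec:flatappl}

\subsection{Objective value exactness}

\begin{corollary}\label{cor:exact}
Let $Y\in\cN_0$ have mean $\bar x$ and covariance $P\Sigma P^\top$, for some matrices $P$ and $\Sigma$. Consider the span of the functions $y\mapsto q(\bar x+Py)-q(\bar x)$, where $q$ ranges over the objective and the constraint functions of \eqref{eq:qcqp}. If some basis of this span is $\eta_0$-flat at $\Sigma$, then a feasible point $x$ satisfies $q_\obj(x)=q_\obj[Y]$. If $Y$ is also optimal, then the SDP relaxation is exact.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:flat} to the basis, with $z_i=\ip{A_i,\Sigma}$. By linearity, the solution $y$ satisfies $q(\bar x+Py)=q[Y]$ for every $q$.
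\end{proof}

\subsection{Systems of quadratic equations}

Taking $\Sigma=I$ and $b_i=0$ in Theorem~\ref{thm:flat} gives the following.

\begin{corollary}\label{cor:BR}
Let $A_1,\dots,A_m\in\Sym^n$ be orthonormal with $\norm{\sum_iA_i^2}\le\eta_0$. Then some $x\in\R^n$ satisfies $x^\top A_ix=\tr A_i$ for all $i$. If every $A_i$ is traceless, then $x$ can be taken nonzero.
\end{corollary}

\begin{remark}
Barvinok and Rudelson \cite{BR} reach these conclusions by Fourier analysis, assuming $\norm{\sum_iA_i^2}\le\eta/m$. Corollary~\ref{cor:BR} is optimal up to the value of $\eta_0$. Indeed, the forms $(x_1^2-x_2^2)/\sqrt2$ and $\sqrt2x_1x_2$ have no common nonzero root, and their matrices satisfy $A_1^2+A_2^2=I$. Direct sums give such examples for every even $m$.

For the span of $m\le n$ independent traceless Gaussian matrices, $\norm{\sum_iA_i^2}=\Theta(m/n)$ with high probability. So the new condition certifies solvability for $m$ up to a constant multiple of $n$, whereas the earlier one stops at order $\sqrt n$.
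\end{remark}

\section{Exactness after branching}\label{sec:branch}

We now turn to arbitrary QCQPs.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:norm} holds. Let $\epsilon\in(0,1/2]$ and $\tau\in\R$. There is a procedure that solves $(1/\epsilon)^{O(m)}\poly(n)$ convex programs and then does one of the following:
\begin{enumerate}
\item[(a)] it returns a tree $\cT$ of depth $O(m\log(1/\epsilon))$ with $\Opt_\cT>\tau$;
\item[(b)] it certifies that some $\epsilon$-feasible point satisfies $q_\obj(x)\le\tau+\epsilon$.
\end{enumerate}
The implied constants and the polynomial are absolute.
\end{theorem}

At each node we maximize a concave potential over the moment matrices with $q_\obj[Y]\le\tau$. Either the maximizer is essentially flat, or a split lowers the potential by a constant. The potential has range $O(m\log(1/\epsilon))$.

\subsection{The potential}

Let $M:=m+2$, and relabel the objective, the constraints and $\norm{x}^2$ as $q_1,\dots,q_M$. Set
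\[
\eta:=\eta_0/8,\qquad N:=\lceil6/\eta_0\rceil,\qquad\epsilon_0:=\epsilon/\sqrt{2N},\qquad\delta:=\eta/(6n).
\]
For $K\in\Sym^M$, let $\cE_K(Z):=\sum_{i,j}K_{ij}A_iZA_j$. A \emph{metric} is a pair of positive definite matrices $T\in\Sym^n$ and $K\in\Sym^M$ with $\cE_K(T)\prec\eta T^{-1}$.

Let $Y$ have mean $\bar x$ and covariance $\Sigma$. With $\beta_i:=A_i\bar x+b_i$ and $L_i:=(b_i\ \ A_i)$, define
\[
G(Y,T)_{ij}:=\tr(TL_iYL_j^\top)=\tr(\Sigma A_iTA_j)+\beta_i^\top T\beta_j.
\]
This matrix is positive semidefinite and linear in $Y$. The potential is
\begin{align*}
\Psi(Y;T,K):={}&-\log\det K+\epsilon_0^2\tr K+\ip{K,G(Y,T)}\\
&+\eta\log\det(I+T^{-1}\Sigma)+\delta\tr\big[(I-\eta^{-1}T\cE_K(T))^{-1}\big].
\end{align*}
Write $\tilde T:=0\oplus T$. By Schur complements, $\det(Y+\tilde T)=\det(T+\Sigma)$. Thus, as a function of $Y$, the potential is $\eta\log\det(Y+\tilde T)$ plus an affine function. It is strictly concave. For a nonempty compact convex $\cN\subseteq\cN_0$, let
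\[
V(\cN;T,K):=\max_{Y\in\cN}\Psi(Y;T,K).
\]

\begin{lemma}\label{lem:range}
We always have $\Psi\ge M(1+2\log\epsilon_0)$. The pair $T=\sqrt{\eta/(2M)}\,I$, $K=I$ is a metric at which $\Psi\le7M$ on $\cN_0$.
\end{lemma}
\begin{proof}
The last three terms of $\Psi$ are nonnegative, and the first two are minimized at $K=\epsilon_0^{-2}I$. For the stated pair, $T\cE_K(T)\preceq\eta I/2$. Since $\tr X\le1$ on $\cN_0$, the five terms are at most $0$, $M$, $4M$, $\sqrt{2M\eta}$ and $2\delta n$.
\end{proof}

Let $\Delta:=6M+2M\log(1/\epsilon_0)=O(m\log(1/\epsilon))$ be the difference between these bounds. Whenever $\Psi\le7M$, each of its last three terms is at most $\Delta$.

\paragraph{Normalized coordinates.}
Fix a metric and let $Y^*$ be the maximizer on $\cN$. Substitute $x=\bar x+T^{1/2}y$, where $\bar x$ is the mean of $Y^*$, and replace the vector $q=(q_1,\dots,q_M)$ by $K^{1/2}q$. The metric becomes $(I,I)$. The potential keeps its form up to a constant, except that its second term becomes the inner product of the second metric variable with $\Omega:=\epsilon_0^2K$.

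We keep the names $A_i$, $\beta_i$ and $\Sigma$ for the transformed data at $Y^*$, and write
\begin{gather*}
\cE:=\cE_I,\qquad S:=\cE(I)\prec\eta I,\qquad B:=\sum_i\beta_i\beta_i^\top,\\
\Gamma(W)_{ij}:=\tr(WA_iA_j),\qquad Z:=\frac\delta\eta\Big(I-\frac S\eta\Big)^{-2}.
\end{gather*}
The gradients of $\Psi(Y^*;\cdot,\cdot)$ at $(I,I)$ are
\begin{align}
\nabla_T&=\cE(\Sigma)+B-\eta\Sigma(I+\Sigma)^{-1}+ZS+\cE(Z),\label{eq:gT}\\
\nabla_K&=-I+\Omega+\Gamma(\Sigma)+(\beta_i^\top\beta_j)_{ij}+\Gamma(Z).\label{eq:gK}
\end{align}
Let $\norm{\nabla}$ be the Frobenius norm of this pair.

First-order optimality of $Y^*$ gives, for every $Y\in\cN$,
\begin{equation}\label{eq:bregman}
\Psi(Y)\le\Psi(Y^*)-\eta\,\mathsf D(Y+\tilde T,\,Y^*+\tilde T).
\end{equation}
Here $\mathsf D(P,Q):=\sum_ad(r_a)$, where the $r_a$ are the eigenvalues of $Q^{-1}P$ and $d(r):=r-1-\log r$.

\subsection{Three cases}

The following lemmas are stated in normalized coordinates. In the first case, the covariance is large in some direction and we split.

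\begin{lemma}\label{lem:split}
Suppose $\Sigma$ has a unit eigenvector $u$ with eigenvalue $s>1/2$. Split $\cN$ along $t(y)=2u^\top y/\sqrt s$. Then each nonempty child $\cN'$ satisfies $V(\cN';T,K)\le V(\cN;T,K)-\eta/27$.
\end{lemma}
\begin{proof}
The quantity $\mathsf D$ is twice the relative entropy of two centered Gaussians, so it does not increase under linear images. Apply the map $(y_0,y)\mapsto(y_0,u^\top y/\sqrt s)$. For $Y\in\cN'$, put $a:=t[Y]/2$ and $v:=t^2[Y]/4$. The two matrices in \eqref{eq:bregman} become $\left(\begin{smallmatrix}1&a\\a&v+1/s\end{smallmatrix}\right)$ and $\Diag(1,1+1/s)$. Therefore
\[
\mathsf D\ge\frac{a^2}{1+1/s}+d(r),\qquad r:=\frac{v-a^2+1/s}{1+1/s}.
\]
In the two outer children $|a|\ge1/2$, so the first term is at least $1/12$. In the middle child $v\le1/4$, so $r\le3/4$ and $d(r)\ge d(3/4)>1/27$.
\end{proof}

In the second case, a gradient step improves the metric. The proof is a smoothness estimate, given in Appendix~\ref{app:step}.

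\begin{lemma}\label{lem:step}
Suppose $V(\cN;T,K)\le7M$, $\Sigma\preceq I/2$ and $\norm{\nabla}>\delta$. Then a gradient step gives a metric at which $V(\cN;\cdot,\cdot)$ is smaller by at least $1/\poly(n,\Delta)$.
\end{lemma}

In the remaining case, Theorem~\ref{thm:flat} applies.

\begin{lemma}\label{lem:stop}
Suppose $\Sigma\preceq I/2$ and $\norm{\nabla}\le\delta$. Then some $x\in\R^n$ satisfies $|q_i(x)-q_i[Y^*]|\le\epsilon$ for all $i\in[M]$, where the $q_i$ are the original quadratics.
\end{lemma}
\begin{proof}
Let $\Sigma':=\Sigma+I/(2n)$. Then $\Sigma'\preceq I$ and $\eta\Sigma'=\eta\Sigma+3\delta I$. By treating the eigenvalues of $S$ above and below $\eta/2$ separately, we see that $ZS\succeq\eta Z/2-2\delta I$. So \eqref{eq:gT} gives
\[
\cE(\Sigma)+B+\eta Z/2\preceq\eta\Sigma'.
\]
Together with $S\preceq\eta I$, this implies
\begin{equation}\label{eq:c1}
\cE(\Sigma')\preceq2\eta\Sigma',\qquad B\preceq\eta I,\qquad Z\preceq2\Sigma'.
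\end{equation}
Next, \eqref{eq:gK} gives $\Omega\preceq2I$ and $\Omega+3\Gamma(\Sigma')\succeq(1-\delta-\eta)I$. Hence
\begin{equation}\label{eq:c2}
\Gamma(\Sigma')+\Omega\succeq I/4.
\end{equation}

We realize the term $\Omega$ by bounded slacks. For $i\in[M]$, introduce variables $u_i,u_i'\in\R^N$ and the forms
\[
s_i:=\frac{\norm{u_i}^2-\norm{u_i'}^2}{\sqrt{2N}},\qquad r_i:=\frac{\norm{u_i}^2+\norm{u_i'}^2}{\sqrt{2N}}.
\]
The matrices of these $2M$ forms are orthonormal. Consider the system
\begin{equation}\label{eq:aug}
2\big(y^\top A_iy+2\beta_i^\top y+(\Omega^{1/2}s)_i\big)=2\ip{A_i,\Sigma},\qquad2r_i=2\sqrt{2N},\qquad\forall i\in[M].
\end{equation}
We claim that its left-hand sides are $\eta_0$-flat at $\Sigma'\oplus I$. The Gram matrix in the first condition of Definition~\ref{def:flat} is $4(\Gamma(\Sigma')+\Omega)\oplus4I$, which dominates $I$ by \eqref{eq:c2}. The other three conditions decouple over the blocks of variables. On the $y$-block they hold with constants $4\eta$, $8\eta$ and $4\eta$, by \eqref{eq:c1}. On the block $(u_i,u_i')$ they hold with constant $4(\Omega_{ii}+1)/(2N)\le6/N$. This proves the claim.

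The right-hand side of \eqref{eq:aug} differs from the center in Theorem~\ref{thm:flat} by a vector of norm
\[
\tfrac1n\norm{(\tr A_i)_i}\le\tfrac1n\sqrt{n\tr S}\le1.
\]
So \eqref{eq:aug} has a solution, and this solution has $|s_i|\le r_i=\sqrt{2N}$. Since $\Omega^{1/2}=\epsilon_0K^{1/2}$, undoing the normalization gives a point $x$ with $q_i(x)+\epsilon_0s_i=q_i[Y^*]$ for all $i$.
\end{proof}

\subsection{The procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at the root with the metric of Lemma~\ref{lem:range}. At a node, let $\cN$ be its intersection with $\{q_\obj[Y]\le\tau\}$. If $\cN$ is empty, the node is a leaf. Otherwise:
\begin{enumerate}
\item Compute the maximizer $Y^*$ of $\Psi$ on $\cN$. This is a determinant maximization problem over a spectrahedron.
\item If $\Sigma(Y^*)\not\preceq T/2$, split as in Lemma~\ref{lem:split} and pass the current metric to the children.
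\item Otherwise, if $\norm{\nabla}>\delta$, update the metric as in Lemma~\ref{lem:step} and return to step 1.
\item Otherwise, stop the whole procedure. Lemma~\ref{lem:stop} gives outcome (b).
\end{enumerate}
Along any branch, $V$ never increases and stays in an interval of length $\Delta$. Hence a branch contains at most $27\Delta/\eta+1$ splits and $\poly(n,\Delta)$ metric updates. The tree has $3^{O(\Delta)}=(1/\epsilon)^{O(m)}$ nodes. If step 4 is never reached, then no leaf meets $\{q_\obj[Y]\le\tau\}$. The leaves are compact, so we have outcome (a).
\end{proof}

\begin{remark}
Both the constant threshold and the weight $\Sigma$ in Theorem~\ref{thm:flat} matter here. A split gains an amount proportional to the threshold, so a threshold of order $1/m$ would cost a further factor $m$ in the depth. The weight lets us measure variation by $G(Y,T)$, which is linear in $Y$, and this makes the potential concave.
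\end{remark}

\section{Applications: Exactness after branching}\label{sec:branchappl}

Throughout this section, Assumption~\ref{as:norm} holds and $\epsilon\in(0,1/2]$.

\subsection{Objective value and convex hull exactness}

\begin{corollary}\label{cor:value}
Some tree $\cT$ of depth $O(m\log(1/\epsilon))$ satisfies $\Opt\ge\Opt_\cT\ge\Opt^\epsilon-\epsilon$.
\end{corollary}
\begin{proof}
Run Theorem~\ref{thm:main} with accuracy $\epsilon/2$ and $\tau=\Opt^\epsilon-\epsilon$. Outcome (b) is impossible. If $\Opt^\epsilon=\infty$, take $\tau$ above all values of $q_\obj$ on $\cN_0$ instead.
\end{proof}

\begin{remark}
This is the notion of almost exactness that \cite{WK} establishes at the root for semi-random QCQPs with fixed $m$. Corollary~\ref{cor:value} needs no randomness and allows any $m$.

Suppose all constraints are convex inequalities, and some point satisfies them, including the ball, with slack $\sigma>0$. Moving toward that point shows $\Opt^\epsilon\ge\Opt-O(\epsilon/\sigma)$. For example, the two-trust-region problem is solved to accuracy $\epsilon$ by a tree with $\poly(1/(\sigma\epsilon))$ leaves in every dimension.
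\end{remark}

Let $\mathcal C^\epsilon$ be the convex hull of the rank-one moment matrices of the $\epsilon$-feasible points. Let $\mathcal R_d$ be the intersection, over all trees of depth at most $d$, of the convex hull of the leaves.

\begin{corollary}
For some $d=O(m\log(1/\epsilon))$, we have $\mathcal C^0\subseteq\mathcal R_d$, and every point of $\mathcal R_d$ is within distance $\epsilon$ of $\mathcal C^\epsilon$ in the norm $\tr|X|+2\norm{\bar x}$.
\end{corollary}
\begin{proof}
Let $Y\in\mathcal R_d$. By Corollary~\ref{cor:value}, $q[Y]\ge\min_{Y'\in\mathcal C^\epsilon}q[Y']-\epsilon$ for every objective $q$ with $\norm{A},\norm{b}\le1$. These objectives form the dual unit ball of the stated norm, so the claim follows by separation.
\end{proof}

\subsection{Computing a solution}

Bisection on $\tau$ turns Theorem~\ref{thm:main} into an algorithm for the optimal value. Outcome (b) does not exhibit a point, but one can be recovered at a modest extra cost.

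\begin{proposition}
Suppose \eqref{eq:qcqp} is feasible. A randomized algorithm solves $(m/\epsilon)^{O(m)}\poly(n)$ convex programs and, with probability at least $1/2$, returns an $\epsilon$-feasible $x$ with $q_\obj(x)\le\Opt+\epsilon$.
\end{proposition}
\begin{proof}
By bisection, find $\tau\le\Opt$ such that some $(\epsilon/8)$-feasible point has $q_\obj\le\tau+\epsilon/8$. Regard $q_\obj\le\tau$ as one more constraint. Call an affine subspace \emph{$\sigma$-good} if it contains a $\sigma$-feasible point. For $\sigma\le1$, Theorem~\ref{thm:main} can be applied on the subspace after rescaling by constants. It gives a test that accepts all $\sigma$-good subspaces and accepts only $(\sigma+\xi)$-good ones.

Given a $\sigma$-good subspace and a unit vector $\nu$ parallel to it, test the $O(1/\xi)$ relevant slices $\nu^\top x\in\xi\mathbb Z$. This finds a slice that is $(\sigma+O(\xi))$-good. Take $L=\lceil Cm/\epsilon^2\rceil$ and $\xi=\epsilon/(CL^3)$ for a large constant $C$. Starting from $\R^n$, we can slice $4L^3$ times and remain $(\epsilon/2)$-good.

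Run $2L^2$ stages. At stage $t$, let $\cA_t$ be the current subspace and $a_t$ its point of least norm. Find a moment matrix $Y_t$ supported on $\cA_t$ that satisfies the relaxed constraints up to $\epsilon/2$. Let $W_t$ be its second moment about $a_t$, so that $\tr W_t\le2$. Slice along each of the at most $2L$ eigenvectors of $W_t$ with eigenvalue above $1/L$.

The slicing directions are mutually orthogonal. Hence any $L$ of the $W_t$ have an average of norm at most $3/L$. The increments of $a_t$ are also orthogonal, and $\norm{a_t}^2\le2$. So in one of the $2L$ consecutive blocks of $L$ stages, starting at stage $s$ say, we have $\norm{a_t-a_s}^2\le1/L$ throughout. The average $\bar Y$ of the $Y_t$ over this block has second moment about $a_s$, and hence covariance, of norm at most $8/L$.

Sample a Gaussian $x$ with the moments of $\bar Y$. Each $q_i(x)$ has mean $q_i[\bar Y]$ and variance $O(1/L)$. Chebyshev's inequality and a union bound finish the proof.
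\end{proof}

\subsection{Lower bounds}

The depth in Corollary~\ref{cor:value} is optimal up to a constant factor once $\epsilon$ is below a small multiple of $m^{-4}$.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. For each even $m$ there is a QCQP satisfying Assumption~\ref{as:norm} for which every tree with $\Opt_\cT\ge\Opt^\epsilon-\epsilon$ has at least $(c/(m^2\epsilon))^{m/12}$ leaves.
\end{proposition}
\begin{proof}
Let $k=m/2$ and $z=(x,y,w)\in\R^{3k}$. Consider
\[
\min\Big\{\sum_{i=1}^k(y_i^2-x_iw_i):\ y_i=x_i^2,\ \ w_i=x_iy_i,\ \forall i\in[k],\ \ \norm{z}^2\le3k\Big\}.
\]
To normalize, scale $z$ by $\sqrt{3k}$ and divide all quadratics by $3k$. The identity $y_i^2-x_iw_i=y_i(y_i-x_i^2)-x_i(w_i-x_iy_i)$ shows that $\Opt=0$ and $\Opt^\epsilon\ge-3k\epsilon$. So, in the original units, the tree has value at least $-12k^2\epsilon$.

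Each $x\in[-1,1]^k$ determines a feasible point. If there are $\Lambda$ leaves, then one leaf contains the points of a set $E\subseteq[-1,1]^k$ with volume $|E|\ge2^k/\Lambda$. It also contains the moment matrix $Y$ of $z$ for $x$ uniform on $E$. Let $f(x)=(x_i^2)_i-Hx-l$ be the residual of the least squares affine regression of $y$ on $x$. Let $\rho^2$ be the top eigenvalue of its covariance, with unit eigenvector $u$.

If $\rho>0$, let $v$ be the covariance of $z$ with $u^\top f(x)/\rho$. Then $vv^\top\preceq\Sigma(Y)$, $v_x=0$ and $\norm{v_y}\ge\rho$. Subtracting $vv^\top$ from the covariance of $Y$ preserves the constraints and all split inequalities. It lowers the objective from $0$ to $-\norm{v_y}^2$. Hence $\rho^2\le12k^2\epsilon$.

By Markov's inequality, $\norm{f}^2\le2k\rho^2$ on a subset $E'$ with $|E'|\ge|E|/2$. Let $J:=|\det(2\Diag(x)-H)|$ be the Jacobian of $f$. By B\'ezout's theorem, each value of $f$ has at most $2^k$ regular preimages. The area formula then gives $\int_{E'}J\le(C\rho)^k$ for an absolute constant $C$. The determinant is affine in each $x_i$, with slope twice a principal minor of the same form. Integrating one variable at a time gives $\int_{[-1,1]^k}J^{-1/2}\le4^k$. By H\"older's inequality,
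\[
2^{k-1}/\Lambda\le|E'|\le(C\rho)^{k/3}\,4^{2k/3}.
\]
Combining this with the bound on $\rho$ proves the claim.
\end{proof}

\begin{remark}
Under the Exponential Time Hypothesis, no algorithm approximates the optimal value in this sense in time $f(m)(n/\epsilon)^{o(m)}$, for any computable $f$. To see this, impose on $(z,s)\in\R^N\times\R$ the three equations
\[
\sum_jz_j^2=1,\qquad\sum_j(j/N)z_j^2=s,\qquad\sum_j(j/N)^2z_j^2=s^2.
\]
They say that a distribution on $\{j/N\}$ has zero variance, so $z$ is a signed coordinate vector. A violation of size $\sigma$ leaves $z$ within $O(N\sqrt\sigma)$ of one. Take $k$ copies $z^{(1)},\dots,z^{(k)}$, and maximize $\sum_{a<b}(z^{(a)})^\top Hz^{(b)}$, where $H$ is the adjacency matrix of a graph on $N$ vertices. This decides whether there is a $k$-clique, with $m=3k$ and $\epsilon=1/\poly(N)$. Under the hypothesis, that problem has no $f(k)N^{o(k)}$ algorithm \cite{CHKX}.
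\end{remark}

\appendix

\section{Deferred proofs from Section~\ref{sec:flat}}\label{app:morse}

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
Choose $\alpha>0$ so that the given map takes values in $\{f\ge4\alpha\}$. Let $\mathcal K$ be the compact set in the statement. Let $\omega:\R^N\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $\mathcal K$. Put $\tilde f:=f+\omega l$, where $l$ is a small generic linear function.

We may assume that $|\tilde f-f|\le\alpha$ everywhere and that $D\tilde f\ge1/2$ on $\{\tilde f\ge\alpha\}\setminus\mathcal K$. The critical points of $\tilde f$ in $\{\tilde f\ge\alpha\}$ then lie in $\mathcal K$. By Sard's theorem they are nondegenerate, and hence finite in number. For $l$ small enough, each has at least $m$ positive Hessian eigenvalues. Otherwise a limit as $l\to0$ would contradict the hypothesis on $f$.

The vector field $W:=\omega\nabla\tilde f+(1-\omega)D$ is linear outside a compact set, so it is complete. On $\{\tilde f\ge\alpha\}$, the derivative $W\tilde f$ is bounded away from zero outside any neighborhood of the critical points. Hence each forward trajectory in this set either converges to a critical point or has $\tilde f\to\infty$.

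By the stable manifold theorem, the points of the first kind form finitely many immersed submanifolds of dimension at most $N-m$. Approximate the given map by a smooth one. The translations that make it meet these submanifolds form a set of measure zero, since $(m-1)+(N-m)<N$. After a small generic translation, $\tilde f\to\infty$ along the trajectory of every point of the sphere. By compactness and monotonicity, the flow carries the whole sphere into $\{\tilde f\ge a+\alpha\}$ at a common time. The homotopy stays in $\{\tilde f\ge2\alpha\}\subseteq\{f>0\}$.
\end{proof}

\section{Deferred proofs from Section~\ref{sec:branch}}\label{app:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Work in normalized coordinates. Let $(H,H'):=-(\nabla_T,\nabla_K)/\norm{\nabla}$, and put $T_t:=I+tH$, $K_t:=I+tH'$ and $\Psi_t:=\Psi(\cdot\,;T_t,K_t)$. Below, $L_1$, $L_2$ and $L$ denote sufficiently large polynomials in $n$ and $\Delta$.

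We first hold $Y^*$ fixed. The last term of $\Psi$ is at most $\Delta$, so $\norm{(I-S/\eta)^{-1}}\le\Delta/\delta$. The matrix $\eta^{-1}T_t\cE_{K_t}(T_t)$ is a cubic in $t$ whose coefficients have norm at most $3$. Thus, for $0\le t\le1/L_1$, the pair $(T_t,K_t)$ is a metric and the last term of $\Psi_t$ has polynomially bounded second derivative in $t$. The second derivative of the third term is at most $2\tr G(Y^*,I)\le2\Delta$. The other terms have second derivative $O(1)$. Hence
\begin{equation}\label{eq:s1}
\Psi_t(Y^*)\le\Psi_0(Y^*)-\delta t+L_1t^2.
\end{equation}

Now let $Y\in\cN$ and $e:=\norm{Y-Y^*}_F$. We have $I\preceq Y^*+\tilde T\preceq\frac32I$ and $d(r)\ge(r-1)^2/(2\max(1,r))$. So \eqref{eq:bregman} gives
\begin{equation}\label{eq:s2}
\Psi_0(Y)\le\Psi_0(Y^*)-\tfrac\eta9\min(e,e^2).
\end{equation}

Only two terms of $\Psi_t-\Psi_0$ depend on $Y$. The first is $\ip{Y,N_t-N_0}$, where $N_t:=\sum_{i,j}(K_t)_{ij}L_i^\top T_tL_j$. We have $-3tN_0\preceq N_t-N_0\preceq3tN_0$ and $\tr N_0=\tr B+\tr S\le\Delta+n$. So this term changes by at most $3(\Delta+n)te$ between $Y^*$ and $Y$.

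The second is $\eta$ times $\log\det(I+tH+\Sigma(Y))-\log\det(I+\Sigma(Y))$. For $t\le1/2$, this expression is bounded by $2t\sqrt n$ and is $2t$-Lipschitz in $\Sigma(Y)$ for the Frobenius norm. Since $\norm{\Sigma(Y)-\Sigma(Y^*)}_F\le e+e^2$, it changes by at most $4\sqrt n\,te$.

Combining these estimates with \eqref{eq:s2}, for $t\le\eta/(9L_2)$ we get
\[
\Psi_t(Y)\le\Psi_t(Y^*)+L_2te-\tfrac\eta9\min(e,e^2)\le\Psi_t(Y^*)+\tfrac9{4\eta}L_2^2t^2.
\]
With \eqref{eq:s1}, this gives $V(\cN;T_t,K_t)\le V(\cN;I,I)-\delta t+Lt^2$ for $0\le t\le1/L$. The step $t=\delta/(2L)$ lowers $V$ by at least $\delta^2/(4L)$.
\end{proof}

\end{document}
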